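\documentclass[onecolumn]{article}
\usepackage[sort,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newtheorem*{objectives*}{Objectives}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}[1]{\boldsymbol{X_{#1}}}
\newcommand{\Z}[1]{\boldsymbol{Z_{#1}}}
\newcommand{\G}[1]{\boldsymbol{G_{#1}}}
\newcommand{\ylo}{\underline{y}}
\newcommand{\yhi}{\overline{y}}

\title{Basal and saturating responses set the working range of antithetic
integral feedback in noisy biomolecular networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
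\maketitle

\begin{abstract}
Antithetic integral feedback holds the mean abundance of a molecular species at
a set-point, provided that the closed loop is ergodic. The available guarantees
of ergodicity are sufficient conditions that rely on linear structure in the
controlled network. Here we treat networks with arbitrary kinetics, assuming a
dissipation inequality and the existence of a state reachable from all others.
We prove that the closed loop is exponentially ergodic, for all controller
gains, whenever the set-point lies between the response of the network to zero
input and its lower response to very large input. The response need not be
monotone. Set-points below the basal response, or above the upper saturating
response, make the closed loop transient. For stable, output controllable
unimolecular networks we obtain a complete classification. Ergodicity holds if
and only if the set-point exceeds the basal mean, a threshold that can be
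smaller than the previously proved one by an arbitrarily large factor. At the
threshold itself the gains matter: an explicit value of the ratio of actuation
gain to annihilation rate separates null recurrence from transience.
\end{abstract}

Cells keep many of their constituents at steady levels although the reactions
that make them are random and the rates of those reactions vary. Briat, Gupta
and Khammash \cite{BGK} showed that two species which annihilate each other can
provide the integral action that such regulation calls for. Their antithetic
controller has since been built in living cells \cite{Aoki}. Its guarantee is
conditional: the mean output reaches the set-point if the closed-loop Markov
process is ergodic and has bounded moments. One therefore needs to know for
which networks and which set-points this happens.

The main theorem of \cite{BGK} concerns unimolecular networks, whose means obey
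$\dot x=Ax+a$. If $A$ is Hurwitz stable, the network is output controllable and
its state-space is irreducible, then the closed loop is ergodic for all gains as
soon as the set-point $\mu/\theta$ for the $\ell$-th species satisfies
\begin{equation}\label{eq:old}
 \frac{\mu}{\theta}>\frac{v^Ta}{c\,v_\ell}
 \qquad\text{for some } c>0,\ v>0 \text{ with } v^T(A+cI)<0 .
\end{equation}
The supplement of \cite{BGK} extends this sufficient condition to a class of
bimolecular networks. Later work carried it over to uncertain rates
\cite{BKuncertain} and to delays \cite{BKdelay}. It is well understood that
basal production and saturation limit the set-points at which an equilibrium
exists \cite{BKrein}. Indeed, the discussion in \cite{BKdelay} asks only that
the set-point be achievable, but it refers for the proof to \cite{BGK}, where
\eqref{eq:old} is assumed. The same paper notes that general bimolecular and
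Michaelis--Menten networks lie outside the theory. Recent results on weakly
reversible networks \cite{CC} do not apply, because the closed loop is not weakly
reversible. For the deterministic loop with a stable positive linear network,
Wafi, de Oliveira and Sontag \cite{Wafi} recently proved that all trajectories
are bounded.

Here we show that the stability of the stochastic loop is governed by the two
ends of the input-output response. When the controller winds up, the network
sees either almost no input or a very large input that is almost constant. If
the output pushes the controller back in both situations, then the loop is
exponentially ergodic, whatever the network does at intermediate inputs. If it
pushes the controller further out in either one, then the loop is transient.
This gives a criterion for nonlinear networks and a necessary and sufficient
condition for unimolecular ones.

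\section*{Results}

We first describe the networks and the controller, and then state the theorems
and apply them to gene expression. All proofs are in the supplementary material
at the end of the paper.

\subsection*{The Open-Loop Network and Its Extreme Responses}

The network has species $\X1,\dots,\X d$ and finitely many reactions. Reaction
$j$ has stoichiometric vector $\zeta_j\ne0$ and propensity $\lambda_j(x)\ge0$,
which need not be of mass-action form. The actuated species is $\X1$ and the
regulated species is $\X\ell$. The state-space $\Ss\subset\N_0^d$ is closed
under the reactions and under $x\mapsto x+e_1$. If $\X1$ is supplied at a
constant rate $u\ge0$, the generator is
\[
 L_uf(x)=\sum_j\lambda_j(x)\,[f(x+\zeta_j)-f(x)]+u\,[f(x+e_1)-f(x)] .
\]
We write $\E^u_x$ for the corresponding expectation, $L=L_0$, and $|\cdot|$ for
the $\ell^1$-norm.

Call a linear form $R(x)=w^Tx$ with $w\ge0$ \emph{dissipative} if there are
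$b,c>0$ such that
\begin{equation}\label{eq:diss}
 LR(x)+c\sum_j\lambda_j(x)(w^T\zeta_j)^2\le b-cR(x),\qquad x\in\Ss .
\end{equation}
Our standing assumptions are the following.
\begin{description}
\item[(H1)] Some form $U(x)=v^Tx$, with all $v_i>0$, is dissipative.
\item[(H2)] Some state $x^*$ can be reached from every state of $\Ss$ without
input.
\end{description}
Assumption (H1) is a variant of the linear drift conditions of \cite{GBK}. It
holds if $LU\le b_0-c_0U$ for some $b_0,c_0>0$ and the reactions that raise $U$
have total propensity $O(1+U)$. Assumption (H2) is weaker than irreducibility.
Together they make the network without input ergodic, and we define its
\emph{basal response} by
\[
 y_0=\lim_{t\to\infty}\E^0_x[X_\ell(t)] .
\]
The \emph{lower saturating response} is the average output that a large constant
input guarantees, starting from any state whose size is of the order of that
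input:
\begin{equation}\label{eq:ylo}
 \ylo=\lim_{r\to\infty}\ \sup_{T,M>0}\ \liminf_{u\to\infty}\ \inf_{|x|\le ru}\
 \frac1T\int_0^T\E^u_x[X_\ell(t)\wedge M]\,dt\ \in[0,\infty].
\end{equation}
Suppose that some dissipative form $R=w^Tx$ has $w_1=0<w_\ell$, so that the
output belongs to a pool which the input cannot enlarge without limit. We then
fix such a form and define the \emph{upper saturating response} by
\begin{equation}\label{eq:yhi}
 \yhi=\lim_{r\to\infty}\ \inf_{T>0}\ \limsup_{u\to\infty}\ \sup_{R(x)\le r}\
 \frac1T\int_0^T\E^u_x[X_\ell(t)]\,dt .
\end{equation}
If there is no such form we put $\yhi=\infty$. Both limits in $r$ exist by
monotonicity. The three responses involve only constant inputs, and none depends
on the controller.

\subsection*{The Controller Reactions and the Control Objectives}

The controller of \cite{BGK} consists of the reference, measurement, comparison
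and actuation reactions
\[
 \emptyset\xrightarrow{\ \mu\ }\Z1,\qquad
 \X\ell\xrightarrow{\ \theta\ }\X\ell+\Z2,\qquad
 \Z1+\Z2\xrightarrow{\ \eta\ }\emptyset,\qquad
 \Z1\xrightarrow{\ k\ }\Z1+\X1 ,
\]
with $\mu,\theta,\eta,k>0$. The closed loop $\Xi=(X,Z_1,Z_2)$ has states
$\xi=(x,z_1,z_2)\in\Ss\times\N_0^2$ and generator
\begin{align*}
 \A F=L_{kz_1}F&+\mu\,[F(x,z_1+1,z_2)-F]+\theta x_\ell\,[F(x,z_1,z_2+1)-F]\\
 &+\eta z_1z_2\,[F(x,z_1-1,z_2-1)-F].
\end{align*}
We ask for more than the ergodicity and the two bounded moments required in
\cite{BGK}.

\begin{objectives*}
We say that the closed loop \emph{regulates exponentially} if the following
hold for some $\varepsilon_0,\gamma,C>0$.
\begin{enumerate}
\item There is a unique stationary distribution $\pi$, and
$\E_\pi[e^{\varepsilon_0|\Xi|}]<\infty$.
\item For all $\xi$, all $t\ge0$ and all $F$ with
$|F|\le e^{\varepsilon_0|\cdot|}$,
\[
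 \big|\E_\xi[F(\Xi(t))]-\E_\pi[F]\big|\le Ce^{C|\xi|}e^{-\gamma t}.
\]
\item $\E_\pi[X_\ell]=\mu/\theta$.
\end{enumerate}
\end{objectives*}

\subsection*{Guaranteed Performance and Guaranteed Failure of the Controlled Network}

\begin{theorem}[\bf General Network Case]\label{th:general}
Assume (H1) and (H2), and let $k,\eta>0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $y_0<\mu/\theta<\ylo$, the closed loop regulates exponentially.
\item[(b)] If $\mu/\theta<y_0$, every state of the closed loop is transient.
\item[(c)] If $\mu/\theta>\yhi$, every state of the closed loop is transient.
\end{enumerate}
\end{theorem}

When $\ylo=\infty$ or $\ylo=\yhi$, the theorem settles every set-point except
the endpoints of the interval in (a). The equality $\ylo=\infty$ can often be
read off from the reactions. The first test below is a linear inequality of the
kind used in \cite{BGK,BKdelay}. The second only requires a path through the
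network.

\begin{proposition}\label{pr:tests}
Under (H1), each of the following conditions implies $\ylo=\infty$.
\begin{enumerate}
\item[(i)] There are $w\in\mathbb R^d$ with $w_1>0$ and $C>0$ such that
$L(w^Tx)\ge-C(1+x_\ell)$ on $\Ss$.
\item[(ii)] There are indices $1=i_0,i_1,\dots,i_p=\ell$ with two properties.
For every $n\ge0$ and every $M$, the reactions that lower $x_{i_n}$ have bounded
propensities on $\{x_{i_n}\le M\}$. For every $n\ge1$, some reaction raises
$x_{i_n}$ with a propensity that tends to infinity as $x_{i_{n-1}}\to\infty$,
uniformly in the other coordinates.
\end{enumerate}
\end{proposition}

Now let the network be unimolecular, meaning that it has mass-action kinetics
and that each reaction has at most one reactant molecule. Write
$\sum_j\lambda_j(x)\zeta_j=Ax+a$. For Hurwitz stable $A$, put
\begin{equation}\label{eq:uni}
 \bar x=-A^{-1}a,\qquad w^T=-e_\ell^TA^{-1},\qquad
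 \sigma^2=2\mu+\theta^2\sum_j\lambda_j(\bar x)(w^T\zeta_j)^2 .
\end{equation}
The off-diagonal entries of $A$ are nonnegative, so $w\ge0$. Output
controllability in the sense of \cite{BGK} means that $w_1>0$.

\begin{theorem}[\bf Unimolecular Network Case]\label{th:uni}
Let the network be unimolecular, with $A$ Hurwitz stable and $w_1>0$. Then
$y_0=\bar x_\ell$, and the closed loop has exactly one closed communicating
class.
\begin{enumerate}
\item[(a)] If $\mu/\theta>y_0$, it regulates exponentially for all $k,\eta>0$,
and
\[
 \E_\pi[Z_1]=\frac{\mu/\theta-y_0}{kw_1},\qquad
 \E_\pi[X]=\bar x-\frac{\mu/\theta-y_0}{w_1}A^{-1}e_1 .
\]
\item[(b)] If $\mu/\theta<y_0$, it is transient for all $k,\eta>0$.
\item[(c)] If $\mu/\theta=y_0$, the closed class is null recurrent when
\begin{equation}\label{eq:crit}
 \frac k\eta\le\frac{\sigma^2}{2\mu\theta w_1},
\end{equation}
and transient otherwise.
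\end{enumerate}
In particular, a stationary distribution exists if and only if
$\mu/\theta>y_0$.
\end{theorem}

Several features of these results deserve comment.

\textbf{Exact set-point range.} Any $v$ and $c$ in \eqref{eq:old} satisfy
$v^Ta=-v^TA\bar x\ge c\,v_\ell y_0$. Hence Theorem~\ref{th:uni}(a) contains the
ergodicity and tracking statements of \cite[Theorem 2]{BGK}. It needs no
irreducibility assumption, and parts (b) and (c) show that its range cannot be
enlarged.

\textbf{Convergence of all moments.} Under exponential regulation, every moment
of every species converges exponentially fast. This includes both controller
species.

\textbf{Freedom from tuning.} The independence of $k$ and $\eta$, called
innocuousness in \cite{BGK}, extends to nonlinear networks. It requires neither
a monotone response nor a stable deterministic equilibrium.

\textbf{The role of the gains at the threshold.} When $Z_2=n$ is large, a
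molecule of $\Z1$ survives for a time of about $1/(\eta n)$. The resulting leak
of actuation gives $Z_2$ an upward drift of about $\mu\theta w_1k/(\eta n)$.
This drift competes with fluctuations of variance $\sigma^2$ per unit time, and
\eqref{eq:crit} records the outcome.

\subsection*{Application to Gene Expression: Basal Transcription and Dimerization}

Consider an mRNA $\X1$ and a regulated protein $\X2$:
\begin{equation}\label{eq:gene}
 \emptyset\xrightarrow{k_0}\X1,\qquad \X1\xrightarrow{\gamma_1}\emptyset,\qquad
 \X1\xrightarrow{k_2}\X1+\X2,\qquad \X2\xrightarrow{\gamma_2}\emptyset .
\end{equation}
By Theorem~\ref{th:uni}, regulation holds exactly when
$\mu/\theta>y_0=k_0k_2/(\gamma_1\gamma_2)$. In contrast, \eqref{eq:old} forces
$c<\gamma_1$ and $v_1/v_2>k_2/(\gamma_1-c)$, and hence
\[
 \frac\mu\theta>\frac{k_0k_2}{c(\gamma_1-c)}\ge\frac{4\gamma_2}{\gamma_1}\,y_0 .
\]
The earlier threshold is thus at least four times too large when
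$\gamma_1=\gamma_2$, and the factor is unbounded as $\gamma_2/\gamma_1$ grows.
At $\mu/\theta=y_0$, condition \eqref{eq:crit} reads
$k/\eta\le1+\gamma_1(\gamma_2+\theta)/(\theta k_2)$.

Next set $k_0=0$ and let the protein form a degradable dimer, by adding the
mass-action reactions $2\X2\rightleftharpoons\X3$ and $\X3\to\emptyset$.

\begin{proposition}\label{pr:dimer}
For all positive values of the remaining rates and of $\mu,\theta,k,\eta$, the
controlled dimerization network regulates exponentially, both for $\ell=2$ and
for $\ell=3$.
\end{proposition}

For $\ell=2$ this network admits no linear certificate of the form in
Proposition~\ref{pr:tests}(i).

\subsection*{Saturation as a Source of Instability: Stochastic vs.\ Deterministic Set-Points}

Let $\X1$ be a transcription factor acting on a single promoter with two binding
sites. The promoter is in one of the states $\G0,\G1,\G2$, and the mass-action
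reactions, all with positive rates, are
\begin{gather*}
 \X1\to\emptyset,\qquad \X1+\G0\rightleftharpoons\G1,\qquad
 \X1+\G1\rightleftharpoons\G2,\\
 \G i\xrightarrow{p_i}\G i+\X2\quad(i=0,1,2),\qquad
 \X2\xrightarrow{\gamma_2}\emptyset .
\end{gather*}

\begin{proposition}\label{pr:promoter}
For this network with $\ell=2$, we have $y_0=p_0/\gamma_2$ and
$\ylo=\yhi=p_2/\gamma_2$. Hence, for all $k,\eta>0$, the closed loop regulates
exponentially if $p_0<\gamma_2\mu/\theta<p_2$. It is transient if
$\gamma_2\mu/\theta<p_0$ or $\gamma_2\mu/\theta>p_2$.
\end{proposition}

The rate $p_1$ plays no part in this answer. Suppose that $p_0<p_2<p_1$. The
deterministic steady-state output at input $u$ has the form
\[
 \frac{p_0+p_1K_1u+p_2K_2u^2}{\gamma_2(1+K_1u+K_2u^2)},\qquad K_1,K_2>0,
\]
and it exceeds $p_2/\gamma_2$ for large $u$. The closed-loop rate equations
therefore have positive equilibria for an interval of set-points above
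$p_2/\gamma_2$. For those same set-points the stochastic loop is transient,
whatever the gains. Thus the existence of an equilibrium does not make a
set-point attainable in the presence of noise.

\section*{Discussion}

Theorem~\ref{th:general} reduces a question about a nonlinear feedback loop to
two open-loop experiments: remove the input, and make it very large. Nothing is
needed at intermediate inputs because ergodicity is decided by the behaviour far
from the origin. The controller need not sit at a stable equilibrium, as long as
it returns from large excursions.

The proof bounds $Z_1$ first, then the network, and then $Z_2$. The same order
appears in the deterministic argument of \cite{Wafi}, which also uses the
combination $z_2+\theta w^Tx$ for linear networks. For nonlinear networks we
replace this linear term by a time average of the open-loop response, following
the perturbed test function method \cite{Kushner}. The step that makes the
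method work at large input is that Poisson inputs of rates $kz$ and $k(z+1)$ are
almost indistinguishable over a fixed time when $z$ is large. As a result, no
monotonicity or smoothness of the network is needed. The critical case uses
Lamperti's method for asymptotically vanishing drifts \cite{Lamperti,MPW}.

Some questions remain. For nonlinear networks we do not decide the set-point
$y_0$ or the set-points in $[\ylo,\yhi]$. The latter interval can be
nondegenerate when a large input slows the relaxation of the network. We also
give no useful estimate of the rate $\gamma$, which depends on the gains.
Within the working range, choosing the gains is therefore a question of speed
and variance, since stability is assured.

\section*{Supplementary Material}

The letters $C$, $c_1$ and $\gamma$ denote positive constants that may change
from line to line and never depend on the state. We write $f\asymp g$ if $f/g$
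is bounded above and away from zero.

\subsection*{S1. Preliminaries}

We use two standard facts about a Markov chain with generator $\A$ on a
countable set.

\emph{Ergodicity criterion} \cite[Theorem 6.1]{MT}. Suppose that one state is
reachable from all states, and that $V\ge1$ has finite sublevel sets and
satisfies $\A V\le C-\gamma V$. Then the chain is nonexplosive and has a unique
stationary distribution $\pi$. Moreover $\E_\pi[V]<\infty$, and
$|\E_\xi[F(\Xi(t))]-\E_\pi[F]|\le C'V(\xi)e^{-\gamma't}$ for all $|F|\le V$,
with constants $C',\gamma'>0$. (The reachable state makes all finite sets
petite for the unit-time skeleton.)

\emph{Transience criterion.} Suppose that $W>0$, that $\A W\le0$ outside a set
$B$ with $\inf_BW>0$, and that every state leads to states where $W$ is
arbitrarily small. Then every state is transient. Indeed, given $\xi$, choose a
state $\xi'$ reachable from $\xi$ with $W(\xi')<\min(W(\xi),\inf_BW)$. Stopped
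on hitting $B\cup\{\xi\}$, the process $W(\Xi(t))$ is a nonnegative
supermartingale. So from $\xi'$ this set is hit with probability less than one.

Under (H1) we have $L_uU\le b+v_1u-cU$ and $\A(U+z_1+z_2)\le C(1+U+z_1)$, so all
our chains are nonexplosive. The ergodicity criterion, applied to $L$ and
$V=1+U$, shows that $y_0$ exists and does not depend on $x$.

To verify the sufficient condition given for (H1), let $J=\max_j|v^T\zeta_j|$
and $P=\sum_j\lambda_j(v^T\zeta_j)_+$. Then
$\sum_j\lambda_j(v^T\zeta_j)^2\le J(2P-LU)$. If $P\le C(1+U)$ and
$LU\le b_0-c_0U$, this gives \eqref{eq:diss} for small $c$.

\begin{lemma}\label{le:mom}
Let $R=w^Tx$ be dissipative. There are $\alpha_0,C>0$ such that, for
$0<\alpha\le\alpha_0$ and all $u,x,t$,
\begin{align}
 L_ue^{\alpha R}&\le\alpha\,(b+2w_1u-cR)\,e^{\alpha R},\label{eq:expdrift}\\
 \E^u_x[R(X(t))^2]&\le C\big(R(x)^2+(1+w_1u)^2\big).\label{eq:second}
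\end{align}
\end{lemma}

\begin{proof}
Choose $\alpha_0\le c$ with $\alpha_0w_1\le1$ and $\alpha_0|w^T\zeta_j|\le1$ for
all $j$. Then \eqref{eq:expdrift} follows from \eqref{eq:diss} and the
inequality $e^t-1\le t+t^2$ for $|t|\le1$. For $Q=R+1/c$, we have $2cQ\ge1$, so
\eqref{eq:diss} gives
\begin{equation}\label{eq:Q}
 L_uQ^2\le2Q(b+1+w_1u-cQ)+w_1^2u\le C(1+w_1u)^2-cQ^2 .
\end{equation}
Localization and Fatou's lemma yield \eqref{eq:second}.
\end{proof}

For a function $f$ with $0\le f(x)\le x_\ell$ and for $T>0$, define
\[
 m^u(x)=\frac1T\int_0^T\E^u_x[f(X(t))]\,dt,\qquad
 g^u(x)=\int_0^T\Big(1-\frac tT\Big)\E^u_x[f(X(t))]\,dt .
\]

\begin{lemma}\label{le:corr}
We have $L_ug^u=m^u-f$. For $u>0$ and $u'\ge0$,
\begin{equation}\label{eq:cont}
 |g^{u'}(x)-g^u(x)|\le T\,\sup_{t\le T}\E^u_x[f(X(t))^2]^{1/2}\,
 \big(e^{T(u'-u)^2/u}-1\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:second}, the function $\psi_t(x)=\E^u_x[f(X(t))]$ is finite and
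bounded in $t$. Conditioning on the first jump gives the backward equation
$\partial_t\psi_t=L_u\psi_t$, whose right side is a finite sum. Integration by
parts gives the first claim.

The input events form a Poisson process $N$ of rate $u$, and the conditional law
of $X$ given $N$ does not depend on $u$. On $[0,t]$, the law with input $u'$
therefore has density $\Lambda=(u'/u)^{N(t)}e^{-(u'-u)t}$ with respect to the
law with input $u$. Since $\E^u_x[(\Lambda-1)^2]=e^{t(u'-u)^2/u}-1$, the
Cauchy--Schwarz inequality gives \eqref{eq:cont}.
\end{proof}

\subsection*{S2. Control of the Actuating Species and of the Network}

\begin{lemma}\label{le:V1}
Assume (H1) and $\mu/\theta<\ylo$. There are $\varepsilon>0$,
$\alpha\in(0,\alpha_0]$ and a function $V_1\ge1$ such that
\[
 V_1\asymp e^{\varepsilon z_1}+e^{\alpha U(x)},\qquad \A V_1\le C-\gamma V_1
\]
on all of $\Ss\times\N_0^2$. In particular, these bounds are uniform in $z_2$.
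\end{lemma}

\begin{proof}
Put $\rho=4kv_1/c$, where $c$ is the constant in \eqref{eq:diss} for $U$. Apply
\eqref{eq:expdrift} with $u=kz_1$, and distinguish $U\ge\rho z_1$ from
$U<\rho z_1$. This gives
\begin{equation}\label{eq:Udrift}
 \A e^{\alpha U}\le\alpha\,(b-cU/2)\,e^{\alpha U}+Cz_1e^{\alpha\rho z_1}.
\end{equation}

Choose $y<\ylo$, $\kappa\in(0,1)$ and $\delta>0$ such that, with
$\theta'=(1-\kappa)\theta$,
\[
 \theta\delta\le\kappa/4,\qquad \Delta:=\theta'y-\mu(1+\theta\delta)>0 .
\]
By \eqref{eq:ylo} there are $T$, $M$ and an integer $n\ge1$ such that, for
$f=x_\ell\wedge M$,
\begin{equation}\label{eq:mlow}
 m^{kz}(x)\ge y\qquad\text{whenever } z\ge n \text{ and } U(x)\le3\rho z .
\end{equation}
By \eqref{eq:cont} we may enlarge $n$ so that $|g^{k(z+1)}-g^{kz}|\le\delta$ on
$\Ss$ for all $z\ge n$. Set $g_z=g^{k(z\vee n)}$. Then $0\le g_z\le MT$ and
$|g_{z+1}-g_z|\le\delta$ for every $z\ge0$. Define
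\[
 \varphi_z=1-\varepsilon\theta'g_z,\qquad
 \Phi=\exp\big(\varepsilon z_1-\varepsilon(1-\kappa)\one_{\{z_2\ge1\}}\big),
 \qquad W_1=\Phi\,\varphi_{z_1}(x).
\]
For small $\varepsilon$ we have $1/2\le\varphi_z\le1$, so
$W_1\asymp e^{\varepsilon z_1}$. The quantity $\Phi^{-1}\A W_1$ is the sum of
four contributions. In the following bounds, the $O(\varepsilon^2)$ terms are
uniform in the state.
\begin{itemize}
\item The network and actuation reactions contribute
$-\varepsilon\theta'L_{kz_1}g_{z_1}$. For $z_1\ge n$ this equals
$\varepsilon\theta'(f-m^{kz_1})$. It is bounded for $z_1<n$ as well, since
$L_{kz_1}-L_{kn}$ is then a bounded operator.
\item The reference reaction contributes
$\mu(e^\varepsilon\varphi_{z_1+1}-\varphi_{z_1})
\le\varepsilon\mu(1+\theta\delta)+O(\varepsilon^2)$.
\item The measurement reaction contributes $0$ if $z_2\ge1$. If $z_2=0$, it
contributes
$\theta x_\ell\varphi_{z_1}(e^{-\varepsilon(1-\kappa)}-1)
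\le-\varepsilon\theta'f+O(\varepsilon^2)$.
\item The comparison reaction multiplies $\Phi$ by at most
$e^{-\varepsilon\kappa}$. For small $\varepsilon$ it contributes at most
\[
 \eta z_1z_2\big(-\varepsilon\kappa+\varepsilon\theta\delta+O(\varepsilon^2)\big)
 \le-\varepsilon\kappa\eta z_1z_2/2 .
\]
\end{itemize}
The sum is bounded above on the whole state-space. If $z_2=0$, $z_1\ge n$ and
$U\le3\rho z_1$, then the terms in $f$ cancel, and \eqref{eq:mlow} bounds the
sum by $-\varepsilon\Delta+O(\varepsilon^2)$. Fix $\varepsilon$ so small that
this is at most $-\varepsilon\Delta/2$ and that
$\alpha:=\varepsilon/(2\rho)\le\alpha_0$. If $z_2\ge1$, the comparison term
makes the sum at most $-1$ for all large $z_1$. Hence
\begin{equation}\label{eq:W1}
 \A W_1\le C-\gamma W_1+Ce^{\varepsilon z_1}\one_{\{U>3\rho z_1\}} .
\end{equation}
The last term of \eqref{eq:W1} is at most $Ce^{2\alpha U/3}$, and is absorbed by
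the negative term of \eqref{eq:Udrift}. The last term of \eqref{eq:Udrift} is
$Cz_1e^{\varepsilon z_1/2}$, and is absorbed by $-\gamma W_1$. So
$V_1=W_1+e^{\alpha U}$ has the stated properties.
\end{proof}

\subsection*{S3. Control of the Sensing Species}

In this section and the next, $m^u$ and $g^u$ are formed with $f=x_\ell$.

\begin{lemma}\label{le:G}
Consider either of the following situations.
\begin{enumerate}
\item[(I)] $R=U$, $u=0$, $y=y_0$ and $s\in\{-1,1\}$.
\item[(II)] $R$ is the form in \eqref{eq:yhi}, $u\ge0$, $y=\yhi<\infty$ and
$s=1$.
\end{enumerate}
Let $\delta>0$, $0<\alpha\le\alpha_0$ and $h=(1+R)e^{\alpha R}$. There are
$T,\omega,c_1,C>0$ such that $G^u=s\,g^u+\omega e^{\alpha R}$ satisfies
\begin{gather}
 \tfrac12\omega e^{\alpha R}-C\le G^u\le Ce^{\alpha R},\label{eq:Gsize}\\
 L_uG^u+sx_\ell\le sy+\delta-c_1h .\label{eq:Gdrift}
\end{gather}
In situation (II), \eqref{eq:Gsize} holds for all $u$, and \eqref{eq:Gdrift}
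holds for all sufficiently large $u$.
\end{lemma}

\begin{proof}
In both situations the input does not change $R$. By \eqref{eq:expdrift}, there
are $b_1,b_2>0$ with $L_ue^{\alpha R}\le b_1-2b_2h$. Put $\omega=\delta/(2b_1)$
and $c_1=\omega b_2$. By \eqref{eq:second} we have $0\le m^u\le C(1+R)$, with
$C$ independent of $T$ and $u$. We can therefore choose $r$, independently of
$T$ and $u$, such that $m^u+y\le c_1h$ on $\{R>r\}$.

Next choose $T$ such that $s(m^u-y)\le\delta/2$ on $\{R\le r\}$. In (I) this is
possible because the set is finite and $m^0(x)\to y_0$ as $T\to\infty$. In (II)
it is possible for all large $u$ by \eqref{eq:yhi}. Thus
$s(m^u-y)\le\delta/2+c_1h$ everywhere, and Lemma~\ref{le:corr} gives
\[
 L_uG^u+sx_\ell=sm^u+\omega L_ue^{\alpha R}\le sy+\delta-c_1h .
\]
Finally, \eqref{eq:Gsize} follows from $0\le g^u\le CT(1+R)$.
\end{proof}

\begin{lemma}\label{le:W2}
Assume (H1), (H2) and $\mu\ne\theta y_0$. Let $s$ be the sign of
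$\mu-\theta y_0$, and let $0<\alpha\le\alpha_0$. There are $\beta>0$,
$\kappa\in(0,1)$ and $\varphi\asymp e^{\alpha U}$ such that the function
$W_2=e^{\beta(s(z_2-z_1)+\kappa z_1)}\varphi(x)$ satisfies
\begin{equation}\label{eq:W2}
 \A W_2\le(-\gamma+Cz_1-c_1z_1z_2)\,W_2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ and $\delta>0$ with
$\kappa\mu+\theta\delta\le|\mu-\theta y_0|$. Let $G=G^0$ be given by
Lemma~\ref{le:G}(I), and put $\varphi=1+\beta\theta G$. By \eqref{eq:Gsize},
$\varphi\asymp e^{\alpha U}$ for each small $\beta$. Writing
$W_2=\Phi\varphi$, we have
\begin{align*}
 \Phi^{-1}\A W_2={}&\beta\theta LG
 +\varphi\big[\mu(e^{\beta(\kappa-s)}-1)+\theta x_\ell(e^{\beta s}-1)\big]\\
 &+kz_1[\varphi(x+e_1)-\varphi(x)]-(1-e^{-\beta\kappa})\,\eta z_1z_2\,\varphi .
\end{align*}
Since $|G|\le Ce^{\alpha U}$ and $x_\ell\le CU$, the first line equals
\[
 \beta\big(\kappa\mu-s\mu+\theta(LG+sx_\ell)\big)+O(\beta^2h),
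\]
uniformly in $x$. By \eqref{eq:Gdrift} and the choice of $\kappa$ and $\delta$,
this is at most $-\beta\theta c_1h+O(\beta^2h)$. Fix $\beta$ so small that it is
at most $-\beta\theta c_1h/2$, and hence at most $-\gamma\varphi$. The second
line is at most $(Cz_1-c_1z_1z_2)\varphi$, with new constants.
\end{proof}

\subsection*{S4. Proof of Theorem \ref{th:general}}

\emph{Part (a).} We first show that $(x^*,0,0)$ is reachable from every state.
Fire the reference reaction once, so that actuation is enabled. Since $\ylo>0$,
the network and actuation reactions can then lead to a state with $x_\ell>0$.
Use the reference and measurement reactions to make $z_1=z_2$, and annihilate
all controller molecules. Then move the network to $x^*$ by (H2).

Take $V_1$ and $\alpha$ from Lemma~\ref{le:V1}. Take $W_2$ from
Lemma~\ref{le:W2}, with the same $\alpha$; here $s=1$. In \eqref{eq:W2}, the
term $(C-c_1z_2)z_1W_2$ is nonpositive for $z_2\ge C/c_1$. For smaller $z_2$ it
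is at most a constant times $z_1e^{-\beta(1-\kappa)z_1}e^{\alpha U}$. Therefore
\[
 \A W_2\le-\gamma W_2+Ce^{\alpha U}\le-\gamma W_2+CV_1 .
\]
For large $K$, the function $V=W_2+KV_1$ then satisfies $\A V\le C-\gamma V$.
It dominates a positive multiple of
$e^{\varepsilon z_1}+e^{\alpha U}+e^{\beta(z_2-z_1)}$. Since
$|\xi|\le C\max(z_1,U,z_2-z_1)$, there is $\varepsilon_0>0$ with
$c_1e^{\varepsilon_0|\xi|}\le V(\xi)\le Ce^{C|\xi|}$. The ergodicity criterion
gives the first two objectives. All stationary moments are finite, so in
stationarity
\[
 0=\frac{d}{dt}\E_\pi[Z_1(t)-Z_2(t)]=\mu-\theta\,\E_\pi[X_\ell],
\]
which is the third.

\medskip
\emph{Part (b).} Apply Lemma~\ref{le:W2}, now with $s=-1$, so that
$W_2=e^{\beta((1+\kappa)z_1-z_2)}\varphi$. For large $n$ we have $\A W_2\le0$
outside $B=\{z_2<n\}$, and $\inf_BW_2>0$. Since $y_0>0$, the network without
input can move from any state to one with $x_\ell>0$. There the measurement
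reaction can fire any number of times, which makes $W_2$ arbitrarily small. The
transience criterion applies.

\medskip
\emph{Part (c).} Choose $\kappa,\delta>0$ such that
$\theta'(\yhi+\delta)\le\mu$, where now $\theta'=(1+\kappa)\theta$. Take $G^u$
from Lemma~\ref{le:G}(II), and put
\[
 \varphi_z=1+\beta\theta'G^{kz},\qquad \Phi=e^{\beta((1+\kappa)z_2-z_1)},\qquad
 W_3=\Phi\,\varphi_{z_1}(x).
\]
For each small $\beta$ we have $\varphi_z\asymp e^{\alpha R}$ uniformly in $z$.
Moreover,
\begin{align*}
 \Phi^{-1}\A W_3={}&\beta\theta'L_{kz_1}G^{kz_1}
 +\varphi_{z_1}\big[\mu(e^{-\beta}-1)+\theta x_\ell(e^{\beta(1+\kappa)}-1)\big]\\
 &+\mu e^{-\beta}(\varphi_{z_1+1}-\varphi_{z_1})
 +\eta z_1z_2\,(e^{-\beta\kappa}\varphi_{z_1-1}-\varphi_{z_1}).
\end{align*}
For large $z_1$, \eqref{eq:Gdrift} bounds the first line by
\[
 \beta\big(\theta'(\yhi+\delta)-\mu-\theta'c_1h\big)+O(\beta^2h),
\]
uniformly in the state. Fix $\beta$ so small that this is at most
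$-\gamma\varphi_{z_1}$. By \eqref{eq:cont} and \eqref{eq:second},
\[
 |\varphi_{z\pm1}-\varphi_z|\le Cz^{-1/2}(1+R)\le Cz^{-1/2}\varphi_z
 \qquad(z\ge1).
\]
So for large $z_1$ the reference term in the second line is at most
$\gamma\varphi_{z_1}$, and the comparison term is nonpositive. Thus
$\A W_3\le0$ outside $B=\{z_1<n\}$ for some $n$, and $\inf_BW_3>0$. From any
state, repeated firing of the reference reaction makes $W_3$ arbitrarily small.
The transience criterion applies again. \qed

\subsection*{S5. Proof of Proposition \ref{pr:tests}}

\emph{Test (i).} Fix $r$, and let $u\ge1$ and $|x|\le ru$. Apply Dynkin's
formula to $w^Tx$, stopped on leaving $\{U\le N\}$. By \eqref{eq:Q} for $U$, the
stopped values are bounded in $L^2$, so we may let $N\to\infty$. This gives
\[
 \E^u_x[w^TX(T)]-w^Tx\ge w_1uT-CT-C\int_0^T\E^u_x[X_\ell(t)]\,dt .
\]
By \eqref{eq:second}, the left side is at most $C_ru$, where $C_r>0$ does not
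depend on $T$. Take $T=2C_r/w_1$, and let $Y$ be the value of $X_\ell$ at an
independent time uniformly distributed on $[0,T]$. For large $u$ we obtain
$\E[Y]\ge c_1u$, while \eqref{eq:second} gives $\E[Y^2]\le Cu^2$. By the
Paley--Zygmund inequality, $\Prob(Y\ge c_1u/2)\ge p_r>0$, with $p_r$ independent
of $u$ and $x$. Hence $\E[Y\wedge M]\ge p_rM$ for large $u$. Since $M$ is
arbitrary, $\ylo=\infty$.

\medskip
\emph{Test (ii).} We show by induction on $n$ that, for all $T$ and all integers
$M$,
\begin{equation}\label{eq:flood}
 \lim_{u\to\infty}\ \sup_{x\in\Ss}\ \E^u_x\int_0^T
 \one_{\{X_{i_n}(t)\le M\}}\,dt=0 .
\end{equation}
Let $\lambda$ be the propensity of the reaction that raises $x_{i_n}$, with
$\lambda=u$ when $n=0$. Reactions that lower $x_{i_n}$ change
$x_{i_n}\wedge(M+1)$ only when $x_{i_n}$ is below a fixed bound. Hence
\[
 L_u\big(x_{i_n}\wedge(M+1)\big)\ge\lambda(x)\one_{\{x_{i_n}\le M\}}-C_M ,
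\]
and Dynkin's formula gives
\[
 \E^u_x\int_0^T\lambda(X)\one_{\{X_{i_n}\le M\}}\,dt\le M+1+C_MT .
\]
This proves \eqref{eq:flood} for $n=0$. For $n\ge1$ and any $N$, choose $M'$
such that $\lambda\ge N$ on $\{x_{i_{n-1}}>M'\}$. The expectation in
\eqref{eq:flood} is then at most
\[
 \frac{M+1+C_MT}{N}+\E^u_x\int_0^T\one_{\{X_{i_{n-1}}\le M'\}}\,dt .
\]
Let $u\to\infty$ and then $N\to\infty$. The case $n=p$ of \eqref{eq:flood} gives
$\ylo\ge M$ for every $M$. \qed

\subsection*{S6. Proof of Theorem \ref{th:uni}}

Since $A$ is Hurwitz stable with nonnegative off-diagonal entries, there is
$v>0$ with $v^TA<0$. All propensities are affine, so (H1) holds. If only the
first-order reactions are allowed to fire, the mean $e^{At}x$ tends to zero.
Hence these reactions can lead from any $x$ to $0$, and (H2) holds with $x^*=0$.
The equation for the means gives $y_0=\bar x_\ell=w^Ta$, and
\begin{equation}\label{eq:wx}
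 L(w^Tx)=y_0-x_\ell .
\end{equation}
By Proposition~\ref{pr:tests}(i), $\ylo=\infty$. The first paragraph of
Section~S4 then shows that $(0,0,0)$ is reachable from all states, so there is
exactly one closed class. Parts (a) and (b) follow from
Theorem~\ref{th:general}. The stationary means solve
$A\,\E_\pi[X]+a+k\,\E_\pi[Z_1]e_1=0$ with $\E_\pi[X_\ell]=\mu/\theta$.

For part (c), assume $\mu=\theta y_0$. Put
\[
 \chi=k\theta w_1,\qquad H=z_2-z_1+\theta w^Tx,\qquad
 q(x)=\mu+\theta x_\ell+\theta^2\sum_j\lambda_j(x)(w^T\zeta_j)^2 .
\]
The comparison reaction leaves $H$ unchanged. Using \eqref{eq:wx}, we find for
every constant $n$ that
\begin{equation}\label{eq:H}
 \A H=\chi z_1,\qquad
 \A(H-n)^2=2\chi z_1(H-n)+q(x)+k\theta^2w_1^2z_1 .
\end{equation}
The function $q$ is affine, $q(\bar x)=\sigma^2$, and $A$ is invertible. Hence
there is a vector $\tilde w$ with
\begin{equation}\label{eq:wtilde}
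 L(\tilde w^Tx)=\sigma^2-q(x).
\end{equation}
Lemma~\ref{le:V1} applies, because $\ylo=\infty$. Thus, from any initial state
$(0,0,n)$, all moments of $X(t)$ and $Z_1(t)$ are bounded uniformly in $t$ and
$n$.

\medskip
\emph{Step 1: there is no stationary distribution.} Start at $(0,0,0)$. By
\eqref{eq:H}, the process $H(\Xi(t))-\chi\int_0^tZ_1\,dt'$ is a martingale with
variance $O(t)$. Suppose that the closed class were positive recurrent. Then
$H(\Xi(t))/t\to0$ in probability, and hence so would $t^{-1}\int_0^tZ_1\,dt'$.
But the class contains states with $z_1\ge1$, so by the ergodic theorem this
average has a positive limit. This is a contradiction.

\medskip
\emph{Step 2: returns to $O=\{x=0,\ z_1=0\}$.} We claim that for each $K$ there
is $p>0$ such that, from every state with $V_1\le K$, the set $O$ is hit by time
$1$ with probability at least $p$. At such states $|x|+z_1\le K'$ for some $K'$.
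Only finitely many of them have $z_2<K'$, and each of these leads to $O$. If
$z_2\ge K'$, require the first $z_1$ jumps to be annihilations, and the
following jumps to be a fixed sequence of first-order reactions from $x$ to $0$.
Along this path the required rates are bounded below and all competing rates are
bounded above, uniformly in $z_2$. The claim follows.

Lemma~\ref{le:V1} gives $\E_\xi[V_1(\Xi(1))]\le e^{-\gamma}V_1(\xi)+C'$. Take
$K=2C'/(1-e^{-\gamma})$, the corresponding $p$, and $\tilde V=V_1+2C'/p$. Let
$\tau_O$ be the hitting time of $O$. Treating the cases $V_1\le K$ and $V_1>K$
separately, we obtain
\[
 \E_\xi[\tilde V(\Xi(1));\,\tau_O>1]\le\varrho\,\tilde V(\xi)
 \qquad\text{for some }\varrho<1 .
\]
By iteration, $\Prob_\xi(\tau_O>t)\le CV_1(\xi)e^{-\gamma t}$.

Now start at $(0,0,n)$, with expectation $\E_n$, and let $\tau$ be the time of
the first return to $O$ after leaving it. The rate of leaving $O$ does not
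depend on $n$, and $V_1$ is bounded after the first jump. Hence, uniformly in
$n$,
\begin{equation}\label{eq:tau}
 \Prob_n(\tau>t)\le Ce^{-\gamma t},\qquad c_1\le t_n:=\E_n[\tau]\le C .
\end{equation}
Let $N(t)$ count the reference and measurement events up to time $t$, and put
$Y=1+N+U(X)$. The number of annihilations cannot exceed the number of reference
events. So $Z_1\le N$, $|Z_2-n|\le N$ and $|H-n|\le CY$. The intensity
$\mu+\theta X_\ell$ of $N$ has bounded moments of every order. The increments of
$N$ over unit intervals therefore do too, and
$\E_n[Y(t)^j]\le C_j(1+t)^j$ for every $j$. By \eqref{eq:tau} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cycle}
 \sup_n\,\E_n\int_0^\tau Y^j\,dt<\infty,\qquad
 \sup_n\,\E_n[N(\tau)^j]<\infty\qquad\text{for every } j .
\end{equation}
For fixed $n$, all rates are bounded by a multiple of $Y^2$. So \eqref{eq:cycle}
justifies Dynkin's formula at time $\tau$ for every polynomial in the state.

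\medskip
\emph{Step 3: moments of one increment.} Let $D=Z_2(\tau)-n=H(\Xi(\tau))-n$ and
$I_n=\E_n\int_0^\tau Z_1\,dt$. By \eqref{eq:cycle}, $\E_n[D^4]\le C$ and
$I_n\le C$. Also,
\begin{equation}\label{eq:CS}
 \E_n\int_0^\tau Z_1Y\,dt\le I_n^{1/2}\Big(\E_n\int_0^\tau Z_1Y^2\,dt\Big)^{1/2}
 \le CI_n^{1/2}.
\end{equation}
Dynkin's formula for $z_1$ gives $\mu t_n=\eta\,\E_n\int_0^\tau Z_1Z_2\,dt$.
Hence $|nI_n-\mu t_n/\eta|\le CI_n^{1/2}$. This first shows that $I_n=O(1/n)$,
and then that $nI_n=\mu t_n/\eta+O(n^{-1/2})$.

Next apply Dynkin's formula to $H$ and to $(H-n)^2+\tilde w^Tx$. By
\eqref{eq:H} and \eqref{eq:wtilde}, the generator sends the latter function to
$\sigma^2+O(Z_1Y)$. With \eqref{eq:CS} we conclude that
\begin{equation}\label{eq:lamperti}
 2n\,\E_n[D]=\frac{2\chi\mu}{\eta}\,t_n+O(n^{-1/2}),\qquad
 \E_n[D^2]=\sigma^2t_n+O(n^{-1/2}).
\end{equation}

\medskip
\emph{Step 4: recurrence or transience.} The values of $Z_2$ at successive
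returns to $O$ form a Markov chain on $\N_0$. It is irreducible, because the
path in the first paragraph of Section~S4 can be made to end at any $(0,0,n)$.
It is recurrent exactly when the closed class is. We use Lamperti's test
functions \cite{Lamperti},
\[
 F(n)=\log\log(n\vee3)\qquad\text{and}\qquad F(n)=(n\vee1)^{-\nu},\quad0<\nu<1 .
\]
Both are Lipschitz and have third derivative $O(n^{-3})$. Use Taylor's formula
on $\{|D|\le n/2\}$ and the fourth-moment bound on its complement. This gives
\[
 \E_n[F(n+D)]-F(n)=F'(n)\,\E_n[D]+\tfrac12F''(n)\,\E_n[D^2]+O(n^{-3}).
\]
Condition \eqref{eq:crit} says that $2\chi\mu/\eta\le\sigma^2$. If it holds,
then by \eqref{eq:lamperti} the drift of the first function is
\[
 \frac{(2\chi\mu/\eta-\sigma^2)\,t_n}{2n^2\log n}
 -\frac{\sigma^2t_n}{2n^2(\log n)^2}+O(n^{-5/2}),
\]
which is negative for large $n$. An irreducible chain is recurrent if some
function tending to infinity has nonpositive drift outside a finite set
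\cite[Chapter 2]{MPW}. Together with Step~1, this proves null recurrence.

If \eqref{eq:crit} fails, choose $\nu$ with $(1+\nu)\sigma^2<2\chi\mu/\eta$. The
drift of the second function is
\[
 -\frac{\nu}{2n^{2+\nu}}
 \Big[\Big(\frac{2\chi\mu}{\eta}-(1+\nu)\sigma^2\Big)t_n+O(n^{-1/2})\Big]
 +O(n^{-3}),
\]
which is again negative for large $n$. This function is positive and tends to
zero, so the discrete-time form of the transience criterion applies. \qed

\subsection*{S7. Proofs of Propositions \ref{pr:dimer} and \ref{pr:promoter}}

\emph{Dimerization.} Take $U=v_1x_1+x_2+2x_3$ with $v_1>k_2/\gamma_1$. Binding
and unbinding conserve $U$, only translation raises it, and $LU\le-c_0U$. So
(H1) holds. The state $0$ is absorbing and reachable from all states, so (H2)
holds and $y_0=0$. Proposition~\ref{pr:tests}(ii) applies to the paths $(1,2)$
and $(1,2,3)$, and Theorem~\ref{th:general}(a) gives the result.

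To see that test (i) fails for $\ell=2$, note that the coefficients of $x_1$ and
$x_2^2$ in $L(w^Tx)$ would have to be nonnegative. This forces $w_2>0$ and
$w_3\ge2w_2$, and then the coefficient of $x_3$ is negative. \qed

\medskip
\emph{Two-site promoter.} Let $S\in\{0,1,2\}$ be the number of occupied sites.
Give the weights $1,1,1,2,3$ to $\X1,\X2,\G0,\G1,\G2$, so that
$U=x_1+x_2+S+1$. Binding and unbinding conserve $U$, and the reactions that
raise it have bounded propensities. Thus $U$ is dissipative, and so is $R=x_2$.
Assumption (H2) holds with $x_1=x_2=S=0$. Without input the promoter ends in
$\G0$, so $y_0=p_0/\gamma_2$.

We have $L_uS\ge c_1x_1\one_{\{S<2\}}-C$. By Dynkin's formula,
$\E^u_x\int_0^TX_1\one_{\{S<2\}}\,dt$ is bounded uniformly in $u$ and $x$. The
case $n=0$ of \eqref{eq:flood} holds here, and therefore
\[
 \epsilon(u):=\sup_x\E^u_x\int_0^T\one_{\{S(t)<2\}}\,dt\to0
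 \qquad\text{as } u\to\infty .
\]
Let $\hat X$ be the birth-death process with $\hat X(0)=x_2$, constant birth
rate $p_2$ and death rate $\gamma_2$ per molecule. Couple it to $X_2$ by sharing
as many births as possible and giving shared molecules the same lifetimes. Then
$\E|X_2(t)-\hat X(t)|\le\epsilon(u)\max_ip_i$ for $t\le T$, so we may replace
$X_2$ by $\hat X$ in \eqref{eq:ylo} and \eqref{eq:yhi}. The process $\hat X$ is
stochastically increasing in $x_2$ and has mean
$p_2/\gamma_2+(x_2-p_2/\gamma_2)e^{-\gamma_2t}$. For $x_2=0$ it is Poisson
distributed. Both limits therefore equal $p_2/\gamma_2$, and
Theorem~\ref{th:general} completes the proof. \qed

\end{document}
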